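# The pizza game in linear time, and the complexity of graph sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Brown solved concatenations of stacks and two-ended stacks, using a linear-time computation for each position, and deduced a quadratic algorithm for the pizza game. We show that one linear-time computation serves for all positions. We also compute the outcomes of all first moves in a pizza with $n$ pieces in total time $O(n)$, after which every optimal move takes constant time. A pizza played together with arbitrarily many stacks and two-ended stacks is solved in optimal time $O(N\log N)$, where $N$ is the total number of vertices. In contrast, concatenations of bounded-size pizzas are PSPACE-complete, and so is the graph sharing game with connected taken part, even on cacti. These results answer two questions of Cibulka, Kynčl, Mészáros, Stolař and Valtr.

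## 1. Introduction

A *graph game* [BB] consists of a finite graph with real vertex weights and a set of *available* vertices. Two players alternately remove a vertex and collect its weight. A player may take an available vertex, or any vertex of a component that has no available vertex. The neighbours of a taken vertex become available. The *value* is the first player's total minus the second player's under optimal play:
$$\operatorname{val}(g)=\max_{v\text{ legal}}\bigl(\operatorname{wt}(v)-\operatorname{val}(g\setminus v)\bigr),\qquad \operatorname{val}(\emptyset)=0.$$
The expression being maximized is the *outcome* of the move $v$. The *concatenation* $g\oplus g'$ is the disjoint union. We write $g\sim g'$ if $\operatorname{val}(g\oplus g'')=\operatorname{val}(g'\oplus g'')$ for every $g''$.

For a word $a=(a_1,\dots,a_n)$ of weights, we use the following games.

- The *stack* $\operatorname{st}(a)$ is a path with its first vertex available.
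- The *two-ended stack* $\operatorname{tes}(a)$ is a path with both ends available.
- $\operatorname{path}(a)$ is a path with no available vertex.
- The *pizza* $\operatorname{cyc}(a)$ is a cycle with no available vertex.
- The *free game* $\langle a_1,\dots,a_n\rangle$ has all vertices available.

For $x\ge0$, put $\operatorname{ev}(x)=\operatorname{st}(0,x)$. A connected graph with non-negative weights and no available vertex gives *game T* of [C2].

### Previous results

**Stacks.** The main theorem of [BB] says that every two-ended stack is equivalent to a free game, and every stack to a free game concatenated with some $\operatorname{ev}(x)$. These *normal forms* are computed in linear time and determine an optimal move. As noted there, the computation may have to be repeated before every move. Idziaszek [I] also gave a linear-time algorithm for the value of a two-ended stack.

**Pizzas.** The best known bound for the value or an optimal first move is $O(n^2)$ [C1, BB]. Problem 1 of [C1] asks whether $o(n^2)$ preprocessing suffices to compute each optimal move in constant time. Its authors remark that even a subquadratic algorithm for the first move was unknown. They also record Nešetřil's proposal to study several pizzas.

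**General graphs.** Two related games, R and TR, are PSPACE-complete [C2]. The complexity of game T is Problem 1 of [C2]. It is again listed as open in [GMW], which reports Walczak's polynomial algorithm for trees.

I know of no later solution to either problem.

### New results

Running times are for a RAM with unit-cost addition, subtraction and comparison of weights.

**Theorem 1.** For a concatenation of $k$ stacks and two-ended stacks with $N$ vertices, $O(N)$ preprocessing suffices for the following.

(a) The normal form of any position that a component can reach can be listed in time $O(1+\text{its size})$.

(b) Throughout any play, an optimal move can be found in time $O(1+\log k)$ per turn.

**Theorem 2.** The outcomes of all $n$ first moves in $\operatorname{cyc}(a_1,\dots,a_n)$ can be computed in total time $O(n)$. After $O(n)$ preprocessing, an optimal move in any position of the game can be found in time $O(1)$. The same holds for $\operatorname{path}(a_1,\dots,a_n)$.

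**Theorem 3.** For a concatenation of one pizza with any number of stacks and two-ended stacks, with $N$ vertices in total, the value and an optimal move can be computed in time $O(N\log N)$. For computing the value, this is optimal in the algebraic computation tree model.

**Theorem 4.** The following problems are PSPACE-complete, even for non-negative integer weights written in unary.

(a) Decide whether the value exceeds a given integer, for a concatenation of paths that each have at most 37 vertices, exactly two of them available.

(b) Decide the same for a concatenation of pizzas that each have at most 35 pieces.

(c) Decide whether the first player can obtain more than half of the weight in game T. This remains hard on bipartite cacti in which deleting one vertex leaves paths with at most 37 vertices each.

Theorem 2 answers Problem 1 of [C1], and Theorem 4(c) answers Problem 1 of [C2]. By Theorem 4(a), unless P = PSPACE, the efficient solution in [BB] cannot be extended from two available endpoints to two arbitrary available vertices. By Theorem 4(b), under the same assumption, Theorem 3 cannot be extended to arbitrarily many pizzas.

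## 2. Facts used from Brown and Brown

Put $\operatorname{alt}(a)=a_1-a_2+a_3-\cdots$. A word satisfies (ASC) if every even-length prefix has $\operatorname{alt}\le0$.

- A *slice* is an odd-length word such that it and its reverse satisfy (ASC). Its weight is $\operatorname{alt}(a)$, which is at most $a_1$.
- An *ev-sequence* is a possibly empty even-length word satisfying (ASC). Its weight is $-\operatorname{alt}(a)\ge0$.

A move $v$ in $g$ *dominates* a move $w$ in $g'$ if, for every $g''$, the outcome of $v$ in $g\oplus g''$ is at least that of $w$ in $g'\oplus g''$. We write $|g|$ for the number of vertices of $g$, and $\overline a$ for the reverse of $a$.

**(F1)** [BB, §1] The following elementary facts hold.

- Adding a constant to all weights adds that constant to every outcome if $|g|$ is odd, and changes no outcome if $|g|$ is even.
- Changing one weight by $\delta$ changes the value by at most $|\delta|$.
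- If $s_1\ge\dots\ge s_m$, then $\operatorname{val}\langle s_1,\dots,s_m\rangle=\operatorname{alt}(s)$, and taking $s_1$ dominates all other moves.
- $\langle s,s\rangle\sim\emptyset$.
- $\operatorname{val}(g\oplus\operatorname{ev}(x))=\operatorname{val}(g)-(-1)^{|g|}x$.

**(F2)** [BB, 2.11(i), 2.16(i)] Suppose $a$ is partitioned into slices whose weights $s_1,\dots,s_m$ are first non-increasing and then non-decreasing. Then $\operatorname{tes}(a)\sim\langle s_1,\dots,s_m\rangle$. The left move dominates taking $s_1$, and the right move dominates taking $s_m$.

**(F3)** [BB, 2.10(ii), 2.11(ii), 2.16(ii) and the following paragraph] Every word $a$ can be partitioned into $m\ge0$ slices of weights $s_1>\dots>s_m$, followed by an ev-sequence of weight $x$. For any such partition,
$$\operatorname{st}(a)\sim\langle s_1,\dots,s_m\rangle\oplus\operatorname{ev}(x).$$
If $m>0$, the move in the stack dominates taking $s_1$. In a concatenation of stacks that all have $m=0$, every move is optimal.

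**(F4)** [BB, 4.3] In a pizza, every move is dominated by a move at a vertex at least as heavy as both its neighbours.

**(F5)** [BB, 1.6] If every component has an available vertex and a heaviest vertex of the whole game is available, then taking it is optimal.

## 3. All positions at once

In Sections 3–5 we assume, by (F1), that all weights are negative, and write $a_v=-b_v$ with $b_v>0$. Represent a word by the zigzag
$$P_0=0,\qquad P_v=P_{v-1}+(-1)^{v-1}b_v.$$
The interval of vertices $(p,q]=\{p+1,\dots,q\}$ corresponds to the sequence $P[p,q]=(P_p,\dots,P_q)$. Its *range* is $R(p,q)=\max P[p,q]-\min P[p,q]$.

Call $B=(p,q]$ a *block* if $q-p$ is odd and every term of $P[p,q]$ lies weakly between $P_p$ and $P_q$. Its *length* is $\ell(B)=|P_q-P_p|$. Its direction, up or down, is that of its first step. Consecutive blocks therefore have opposite directions.

For an odd interval starting with an up-step, the two (ASC) conditions say that all local minima are at least $P_p$ and all local maxima are at most $P_q$. Thus **blocks are exactly slices, and a block $B$ has weight $-\ell(B)$**.

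If $X,Y,Z$ are consecutive blocks and $\ell(Y)\le\min(\ell(X),\ell(Z))$, their union is a block of length
$$\ell(X)-\ell(Y)+\ell(Z)\ \ge\ \max(\ell(X),\ell(Z)).\tag{1}$$
We call this a *merge*. It is the condensation of [BB]. In zigzag form it is also the cancellation rule used in rainflow counting and in one-dimensional persistence.

A partition of an interval into blocks is *reduced* if no merge is possible. One is obtained by merging repeatedly, starting from singletons. Its lengths satisfy
$$c_1<\dots<c_k\ge c_{k+1}>\dots>c_m\tag{2}$$
for some $1\le k\le m$. By (F2), the two-ended stack on the interval is equivalent to $\langle-c_1,\dots,-c_m\rangle$. This is its normal form.

For $t>0$, a *$t$-swing* of a sequence is a pair $i<j$ with $|P_j-P_i|\ge t$. Its direction is the sign of $P_j-P_i$.

When a $t$-swing exists, let $\mathrm{first}_t$ be the direction of a swing with least $j$. This is well defined, since two opposite swings ending at $j$ would give a swing ending earlier. Symmetrically, let $\mathrm{last}_t$ be the direction of a swing with greatest $i$. Extending the sequence to the right preserves $\mathrm{first}_t$, and extending it to the left preserves $\mathrm{last}_t$.

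Put $\chi_t=1$ if a $t$-swing exists and $\mathrm{first}_t=\mathrm{last}_t$, and $\chi_t=0$ otherwise.

**Lemma 5.** In a reduced partition of $(p,q]$, the largest length is $R(p,q)$. For $0<t\le R(p,q)$, the directions $\mathrm{first}_t$ and $\mathrm{last}_t$ are those of the first and last blocks of length at least $t$. Consequently,
$$\operatorname{val}\operatorname{tes}(a_{p+1},\dots,a_q)=(-1)^{q-p}\int_0^\infty\chi_t(P[p,q])\,dt.\tag{3}$$

*Proof.* The height intervals spanned by consecutive blocks share an endpoint and lie on the same side of it, so they are nested. By (2), they increase up to the $k$th block and then decrease. Hence $R(p,q)=c_k$.

Let $B$ be the first block of length at least $t$. Suppose it goes up from $P_u$. By nesting, no $t$-swing ends at or before $u$. So the first one, $(i,j)$, ends in $B$. If it were downward, then $P_i-P_u\ge P_i-P_j\ge t$, and $i,u$ would form a swing ending before $j$. Hence it is upward. The downward case and the statement for $\mathrm{last}_t$ are symmetric.

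The blocks of length at least $t$ are consecutive and alternate in direction. Therefore $\chi_t$ is the parity of their number. If the sorted lengths are $c'_1\le\dots\le c'_m$, the integral equals $c'_m-c'_{m-1}+\cdots$. The value is $-c'_1+c'_2-\cdots$, and $m\equiv q-p\pmod2$. This gives (3). ∎

By Lemma 5, the lengths before the first maximum are the points of $(0,R(p,q))$ where $\mathrm{first}_t$ changes. The lengths after the last maximum are the points where $\mathrm{last}_t$ changes. The maximum occurs once or twice, and parity decides which. In particular, all reduced partitions have the same sequence of lengths.

Fix $\Omega$ larger than the sum of all the $b_v$. Define two families of lists:

- $L_i$ is the list of reduced lengths for the step sizes $(b_{i+1},\dots,b_n,\Omega)$.
- $L'_j$ is the list of reduced lengths for the step sizes $(b_j,\dots,b_1,\Omega)$.

In each list, only the last entry is at least $\Omega$. By (2), each list is strictly increasing. Denote the first entries by $\lambda_i$ and $\rho_j$.

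To obtain $L_{i-1}$ from $L_i$, prepend $b_i$ and merge the first three entries while possible. No other merge can arise, because the rest of the list is strictly increasing. The net effect is to delete some initial entries and prepend one entry. Starting from $L_n=(\Omega)$, there are thus $O(n)$ insertions and deletions in total. Using linked lists with shared tails, we construct and store all the $L_i$, and likewise all the $L'_j$, in time and space $O(n)$.

**Lemma 6.** Let $0\le i<j\le n$ and $R=R(i,j)$. The reduced lengths of $(i,j]$ are, in order:

1. the entries of $L_i$ smaller than $R$, in increasing order;
2. one or two copies of $R$, so that the total number of lengths has the parity of $j-i$;
3. the entries of $L'_j$ smaller than $R$, in decreasing order.

*Proof.* The zigzag defining $L_i$ extends $P[i,j]$ to the right. For $t\le R$, the two therefore have the same $\mathrm{first}_t$, and hence the same change points in $(0,R)$. By the observation after Lemma 5, this proves item 1. Item 3 is symmetric, and item 2 follows from Lemma 5 and (2). ∎

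**Proof of Theorem 1.** Construct the lists for each component, using a common $\Omega$. Preprocess each zigzag for range minima and maxima, which takes linear time and gives constant-time queries [BF]. Lemma 6 then proves (a) for two-ended stacks.

For a stack on $(i,n]$, take the partition from (F3), with final ev-sequence $X$ of weight $x$. By the choice of $\Omega$, the word $(X,-\Omega)$ is a slice of weight $-\Omega-x$. Uniqueness of the reduced lengths gives
$$L_i=(-s_1,\dots,-s_m,\Omega+x).$$
This proves (a) for stacks.

For (b), give each nonempty component a key:

- a two-ended stack on $(i,j]$ has key $\min(\lambda_i,\rho_j,R(i,j))$;
- a stack on $(i,n]$ has key $\lambda_i$.

Move in a component of least key. If it is two-ended, take the left end when $\lambda_i\le\rho_j$, and the right end otherwise.

By Lemma 6, the first and last reduced lengths of $(i,j]$ are $\min(\lambda_i,R(i,j))$ and $\min(\rho_j,R(i,j))$. So if the least key is below $\Omega$, our move corresponds to a heaviest free vertex in the concatenated normal forms. It is optimal by (F1)–(F3). Otherwise all remaining components are stacks with $m=0$, and every move is optimal. Each turn changes or removes one key, so a heap gives the stated time bound. ∎

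## 4. All first moves of a pizza in linear time

Let $C=\operatorname{cyc}(-b_1,\dots,-b_n)$, where $n\ge3$. Extend $b$ periodically and extend $P$ to all integers. Then
$$P_{i+n}-P_n=(-1)^nP_i.\tag{4}$$
The position $C\setminus v$ corresponds to the window $W_v=P[v,v+n-1]$. By (3), we need $\int\chi_t(W_v)\,dt$ for every $v$. Put
$$e_v(t)=\begin{cases}\chi_t(W_v)&n\text{ odd},\\1-\chi_t(W_v)&n\text{ even}.\end{cases}$$

We work with partitions of the cycle into blocks, viewed as $n$-periodic partitions of $\mathbb Z$. If there is only one block, it is its own neighbour.

### 4.1 A local formula

The *backtrack* of an upward block $(p,q]$ is $\max_{p\le i\le j\le q}(P_i-P_j)$. Define it symmetrically for a downward block. For a block $B=(p,q]$ and $0<t\le\ell(B)$, put
$$x_B(t)=\min\{v\in B:|P_v-P_p|\ge t\},\qquad y_B(t)=\max\{v\in B:|P_q-P_{v-1}|\ge t\}.$$

**Lemma 7.** Let $B$ be a block in a partition of the cycle. Suppose $t$ exceeds the backtrack of $B$ and is at most the lengths of $B$ and both its neighbours. For $v\in B$, we have $e_v(t)=1$ if and only if exactly one of the inequalities
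$$v>x_B(t),\qquad v<y_B(t)\tag{5}$$
holds.

*Proof.* We may assume that $B=(p,q]$ is upward.

If $v<y_B(t)$, then $P[v,q]$ contains a $t$-swing. All its $t$-swings are upward, because $t$ exceeds the backtrack.

If $v\ge y_B(t)$, all terms of $P[v,q]$ lie in $(P_q-t,P_q]$. The next block stays at or below $P_q$ and reaches a height at most $P_q-t$. The first index at which it does so ends the first swing, which is downward.

Thus $\mathrm{first}_t$ of $P[v,\infty)$ is upward exactly when $v<y_B(t)$. Symmetrically, $\mathrm{last}_t$ of $P(-\infty,v-1]$ is upward exactly when $v>x_B(t)$. By (4), the last direction of $P(-\infty,v+n-1]$ is the same as this for even $n$, and opposite for odd $n$. This proves the lemma whenever $W_v$ contains a $t$-swing.

Suppose it contains none. Then $B$ is the only block, since otherwise $W_v$ would contain the whole next block. So $n$ is odd and $e_v(t)=0$. Also, $W_v$ contains $P[v,q]$ and a reflected copy of $P[p,v-1]$. Neither has a $t$-swing, so both inequalities in (5) fail. ∎

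### 4.2 The algorithm

Maintain a partition of the cycle as a cyclic linked list of blocks. Each block $B$ has a *clock* $\tau(B)\ge0$ and two linked queues. Each vertex $v$ has a counter $E_v$. The invariants are as follows.

- **(I1)** $\tau(B)$ is at most the lengths of $B$ and both its neighbours.
- **(I2)** The backtrack of $B$ is at most $\tau(B)$.
- **(I3)** The queues describe the step functions $x_B$ and $y_B$ on $(\tau(B),\ell(B)]$. Each is a list of pairs (vertex, positive duration), in order of increasing $t$.
- **(I4)** $E_v=\int_0^{\tau(B)}e_v(t)\,dt$ for every $v\in B$.

Initially the blocks are singletons, all clocks and counters are zero, and both queues of $\{v\}$ consist of the item $(v,b_v)$. Vertex labels are stored modulo $n$ and compared by their order within the block.

We store only the consecutive differences of the counters. Adding a number to all counters in an arc then takes constant time, and one final pass recovers the counters.

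**Advancing a block.** Suppose $d\ge\tau(B)$ and $d$ is at most the lengths of $B$ and its neighbours. To *advance $B$ to $d$*, repeat the following while $\tau(B)<d$.

1. Let $(x,\alpha)$ and $(y,\beta)$ be the heads of the two queues. Put $\delta=\min(\alpha,\beta,d-\tau(B))$.
2. Add $\delta$ to $E_v$ for each $v\in B$ satisfying exactly one of $v>x$ and $v<y$.
3. Add $\delta$ to the clock and subtract it from both head durations. Delete any item whose duration becomes zero.

The vertices in step 2 form at most two arcs, so each iteration takes constant time. By Lemma 7, all invariants are preserved.

**Merging.** Suppose there are at least three blocks. Call a block $Y$ *ready* if it is no longer than any block within distance two in the cyclic list. A shortest block is always ready.

Choose any ready block $Y$, with predecessor $X$ and successor $Z$, and put $d=\ell(Y)$. By (I1), the clocks of $X,Y,Z$ are at most $d$. By readiness, we may advance all three to $d$. Do so, and merge them into one block $B$ with clock $d$. Form its queues by constant-time concatenation:

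- the $x$-queue is that of $X$ followed by that of $Z$;
- the $y$-queue is that of $Z$ followed by that of $X$.

**Lemma 8.** Merging preserves (I1)–(I4).

*Proof.* Invariant (I4) is immediate. Invariant (I1) holds for $B$ by readiness and (1). It holds for the other blocks because, by (1), their neighbours have not become shorter.

For the rest, assume $X=(p,q]$ and $Z=(r,s]$ are upward, so $Y=(q,r]$ and $P_q-P_r=d$.

Let $p\le i\le j\le s$. If both indices lie in $[p,q]$ or both lie in $[r,s]$, then $P_i-P_j\le d$ by (I2). Otherwise $i<r$ and $j>q$. Then $P_i\le P_q$ and $P_j\ge P_r$, and the same bound follows. This proves (I2).

The maximum of $P[p,r]$ is $P_p+\ell(X)$, and $P_r=P_p+\ell(X)-d$. Therefore
$$x_B(t)=\begin{cases}x_X(t)&d<t\le\ell(X),\\x_Z(t-\ell(X)+d)&\ell(X)<t\le\ell(B).\end{cases}$$
In the second line, the argument of $x_Z$ runs through exactly $(d,\ell(Z)]$. So the concatenated $x$-queue is correct. The argument for $y_B$ is symmetric, which proves (I3). ∎

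Merge until at most two blocks remain. Blocks have odd size, so one remains if $n$ is odd and two remain if $n$ is even. Let $\tau^*$ be the least remaining length. Finish by advancing the remaining blocks to $\tau^*$, as (I1) permits.

**Lemma 9.** The outcome of the first move $v$ in $C$ is
$$\begin{cases}-b_v-E_v&n\text{ odd},\\-b_v+R(v,v+n-1)-E_v&n\text{ even}.\end{cases}$$

*Proof.* Put $D_v=\int_0^\infty\chi_t(W_v)\,dt$. By (3), the outcome is $-b_v+(-1)^nD_v$.

If $n$ is odd, the zigzag consists of blocks of length $\tau^*$ with alternating directions. Its whole range is $\tau^*$, so $\chi_t(W_v)=0$ for $t>\tau^*$. Hence $D_v=E_v$.

If $n$ is even, assume by symmetry that the downward block has length $\tau^*$. The upward block is at least as long, so the tops of successive blocks are non-decreasing, as are their bottoms. For a downward block $(q,r]$, we therefore have $P_i\le P_q$ for all $i\le r$, and $P_j\ge P_r$ for all $j\ge q$. Together with (I2) inside upward blocks, this gives $P_i-P_j\le\tau^*$ whenever $i<j$.

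For $t>\tau^*$, all $t$-swings are thus upward. Hence $\chi_t(W_v)=1$ exactly when $t\le R_v$, where $R_v=R(v,v+n-1)$. The window contains a whole block, so $R_v\ge\tau^*$. It follows that
$$D_v=(\tau^*-E_v)+(R_v-\tau^*)=R_v-E_v.\qquad∎$$

For example, subtracting 4 from the weights of $\operatorname{cyc}(2,3,1,2,0)$ gives $b=(2,1,3,2,4)$. The algorithm merges at $d=1$ and $d=2$, and ends with $\tau^*=6$ and $E=(4,3,3,0,2)$. The outcomes in the original pizza are $(-2,0,-2,2,-2)$.

### 4.3 Proof of Theorem 2

There are fewer than $n/2$ merges, and hence $O(n)$ calls to advance a block. Each iteration of an advance either deletes a queue item or ends the call. Only $2n$ items are ever created. All advances therefore take $O(n)$ time in total.

To find ready blocks, keep a worklist that initially contains all blocks. Remove entries one at a time, discarding those that no longer exist or are not ready. After a merge, add the new block and all blocks within distance two of it. No other block's readiness has changed, so the list always contains every ready block. Only $O(n)$ entries are added.

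For $1\le v\le n$, the window $W_v$ contains index $n$. Its range is therefore obtained from the suffix extrema of $P[0,n]$ and the prefix extrema of $P[n,2n]$. Lemma 9 now gives all outcomes in time $O(n)$.

Every later position is a two-ended stack on an interval $(i,j]$ of the doubled word. By Section 3, the single comparison $\lambda_i\le\rho_j$ selects an optimal end.

For $\operatorname{path}(a)$ with $n\ge2$, close the path into a pizza $C$ using a new vertex of weight $-\Omega$. Taking $v$ in the path leaves two stacks. Apply (F3) to both. Let $F$ be the free game of their slice weights, and let $X,X'$ be their ev-sequences, of weights $x,x'$. The word $(X,-\Omega,\overline{X'})$ is a slice of weight $-\Omega-x-x'$, which is below every weight in $F$. By (F2) and (F3),
$$\operatorname{path}(a)\setminus v\sim F\oplus\operatorname{ev}(x+x'),\qquad C\setminus v\sim F\oplus\langle-\Omega-x-x'\rangle.$$
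Since $|F|\equiv n-1\pmod2$, (F1) gives
$$\operatorname{val}(C\setminus v)=\operatorname{val}(\operatorname{path}(a)\setminus v)+(-1)^n\Omega.$$
So the pizza algorithm gives all first-move outcomes of the path. Later positions consist of at most two stacks, whose keys are among the precomputed numbers $\lambda_i$ and $\rho_j$. ∎

## 5. Proof of Theorem 3

Let $C$ be the pizza, with $n$ vertices. Replace the other components by their normal forms. The terms $\operatorname{ev}(x)$ shift the value and the outcomes of all other moves by the same known constant, so we may omit them. Sort the free weights as $s_1\ge\dots\ge s_m$, and put $F_j=\langle s_{j+1},\dots,s_m\rangle$.

**Step 1: compute $u_v=\operatorname{val}((C\setminus v)\oplus F_0)$ for every $v$.** Construct the lists of Section 3 for the doubled word of $C$. Maintain two balanced search trees:

- the first stores the multiset union of $L_v$, $L'_{v+n-1}$ and $\{-s_1,\dots,-s_m\}$;
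- the second stores only the multiset $\{-s_1,\dots,-s_m\}$.

Each node records the size and the alternating sum of its sorted subtree. As $v$ runs from $1$ to $n$, the first tree needs only $O(n)$ insertions and deletions. To perform them, replay the construction of the lists $L$ backwards and that of the lists $L'$ forwards.

Let $R_v=R(v,v+n-1)$. By Lemma 6, the sorted negated weights in the normal form of $(C\setminus v)\oplus F_0$ consist of three parts. These are the entries below $R_v$ in the first tree, one or two copies of $R_v$ as determined by parity, and the entries at least $R_v$ in the second tree. Thus each $u_v$ is obtained in time $O(\log N)$.

**Step 2: decide when to open the pizza.** Let $a^*$ be the largest weight in $C$, and let $J$ be the number of $s_i$ exceeding $a^*$. Put $V_j=\operatorname{val}(C\oplus F_j)$. Let $O_j$ be the best outcome in $C\oplus F_j$ among moves in $C$.

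Every slice in $C\setminus v$ has weight at most $a^*$. For $j\le J$, writing $\sigma_j=\operatorname{alt}(s_1,\dots,s_j)$, we therefore have
$$u_v=\sigma_j+(-1)^j\operatorname{val}((C\setminus v)\oplus F_j).$$
Hence
$$O_j=(-1)^j\sigma_j+\max_v\bigl(a_v-(-1)^ju_v\bigr).$$
Only two maxima need to be computed, one for each parity of $j$. By (F1),
$$V_j=\max(O_j,\ s_{j+1}-V_{j+1})\qquad(j<J).$$

We claim that $V_J=O_J$. This is clear if $J=m$. Otherwise put $s=s_{J+1}\le a^*$, choose $v$ of weight $a^*$, and let $g'=(C\setminus v)\oplus F_{J+1}$. Taking $s$ has outcome at most $s-a^*+\operatorname{val}(g')$, since the opponent can reply with $v$. By (F1), taking $v$ has outcome
$$a^*-\operatorname{val}(g'\oplus\langle s\rangle)\ \ge\ s-\operatorname{val}(g'\oplus\langle a^*\rangle)\ =\ s-a^*+\operatorname{val}(g').$$
The equality holds because $g'$ is equivalent to a free game with all weights at most $a^*$. This proves the claim.

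The recurrence now gives $V_0$ and an optimal move. If that move is $s_1$, the corresponding end move in the original game is optimal by (F2) and (F3).

**Lower bound.** The free game $\langle1,\dots,m,z_1,\dots,z_m\rangle$ is a concatenation of one-vertex stacks. It has value zero exactly when its weights pair up, that is, when $(z_1,\dots,z_m)$ is a permutation of $(1,\dots,m)$. This set of inputs has $m!$ connected components, so Ben-Or's theorem [B] gives a lower bound of order $m\log m$. Adding the pizza $\operatorname{cyc}(0,0,0,0)$ does not change the value [BB, proof of 1.4]. ∎

## 6. Proof of Theorem 4

All three problems lie in PSPACE, by depth-first evaluation of the game tree.

That sums of simple games can be PSPACE-hard goes back to Morris [M]. Our reduction uses components that each offer one binary choice, with weights that force the choices to be made in a fixed order.

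### 6.1 A symmetric-difference game

An instance consists of an even number $m$ of pairs $(A_i^0,A_i^1)$ of sets of positive integers, with
$$|A_i^0|=|A_i^1|=r_i\le8.$$
The players alternately choose bits $\epsilon_1,\dots,\epsilon_m$, in that order. The first player maximizes, and the second minimizes,
$$|A_1^{\epsilon_1}\mathbin\triangle\cdots\mathbin\triangle A_m^{\epsilon_m}|.$$
Let $V$ be the value of this game.

**Lemma 10.** Deciding whether $V\ge K$, for a given integer $K\ge1$, is PSPACE-hard, even with all integers in unary.

*Proof.* We reduce from quantified 3-CNF [SM]. Replace the occurrences of each variable $z$ by fresh variables $z_1,\dots,z_k$, quantified existentially and innermost. Add two-literal clauses expressing
$$z\Rightarrow z_1\Rightarrow\cdots\Rightarrow z_k\Rightarrow z.$$
This preserves truth. Every clause now has distinct variables. Every variable occurs in at most two of the new clauses and at most one original clause. Insert unused variables so that the quantifiers alternate, beginning with $\exists$.

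We use the standard encoding of clauses by parities. For each clause $D$ and each nonempty set $S$ of its literals, create two elements $e^0_{D,S}$ and $e^1_{D,S}$. Number all elements consecutively. Put
$$A_i^\epsilon=\{e^\epsilon_{D,S}:\text{the }i\text{th variable occurs in }S\}.$$
The two sets have equal size, at most $2+2+4=8$. Flipping a variable that occurs in $S$ flips the membership of both $e^0_{D,S}$ and $e^1_{D,S}$ in the symmetric difference.

Append suitable pairs $(\{e\},\{e\})$ so that the following holds for the all-false assignment: each $e^\epsilon_{D,S}$ belongs to the symmetric difference exactly when $S$ contains an odd number of true literals. By the flipping property, it then holds for every assignment. If necessary, append $(\emptyset,\emptyset)$ to make $m$ even.

A satisfied clause $D$ has $2^{|D|-1}$ subsets containing an odd number of true literals. An unsatisfied clause has none. The payoff is therefore $\sum_{D\text{ satisfied}}2^{|D|}$. With $K=\sum_D2^{|D|}$, we have $V\ge K$ exactly when the formula is true. ∎

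### 6.2 Two gadgets

For a finite set $A$ of positive integers, let $w(A)$ list the numbers $2e$ and $2e-1$, for $e\in A$, in decreasing order. Let $F(A)$ be the free game with these weights. By (F1),
$$F(A)\oplus F(A')\sim F(A\mathbin\triangle A'),\qquad\operatorname{val}F(A)=|A|.\tag{6}$$
Let $\delta_i$ be the sum of all entries of $w(A_i^0)$ and $w(A_i^1)$. Put
$$H=1+\sum_i\delta_i,\qquad h_i=(m+1-i)H.$$
We construct a game $Q_i$ of odd size with the following property.

> **(∗)** The game $Q_i$ has two moves of weight $h_i$, which leave games equivalent to $F(A_i^0)$ and $F(A_i^1)$ respectively. Every move is dominated by one of these two.

We omit the subscript $i$ in the constructions. Note that $h$ exceeds $r$ and every entry of $w(A^0)$ and $w(A^1)$.

**Path gadget.** Take the path with weights
$$\overline{w(A^0)},\ \ h+r,\ \ \underline h,\ \ h+r,\ \ \underline h,\ \ h+r,\ \ w(A^1),$$
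where the two underlined vertices are available. It has $4r+5\le37$ vertices. An edge between two available vertices has no effect on play. So taking the left available vertex leaves
$$\operatorname{st}(h+r,w(A^0))\ \oplus\ \langle h+r\rangle\ \oplus\ \operatorname{st}(h,h+r,w(A^1)).$$
The first stack is decreasing, so by (F3) it is equivalent to $\langle h+r\rangle\oplus F(A^0)$. The two copies of $h+r$ cancel. The nonempty even prefixes of the last stack have alternating sums $-r,-r+1,\dots,0$. That stack is thus equivalent to $\operatorname{ev}(0)\sim\emptyset$. The whole position is equivalent to $F(A^0)$. The other move is symmetric, which proves (∗).

**Pizza gadget.** Take
$$\operatorname{cyc}\bigl(h,\ w(A^0),\ \overline{w(A^1)},\ h,\ h-r\bigr),$$
which has $4r+3\le35$ vertices. If $r=0$, every move has weight $h$ and leaves $\operatorname{tes}(h,h)\sim\emptyset$, so (∗) holds.

Suppose $r\ge1$. Every vertex other than the two of weight $h$ has a strictly heavier neighbour. By (F4), every move is dominated by one of these two. Write $\overline{w(A^1)}=(y_1,\dots,y_{2r})$. Taking the first $h$ leaves
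$$\operatorname{tes}\bigl(w(A^0),\ y_1,\ y_2,\dots,y_{2r},\ h,\ h-r\bigr).$$

Consider the word $(y_2,\dots,y_{2r},h,h-r)$. It satisfies (ASC), because it increases up to $h$. The nonempty even prefixes of its reverse have alternating sums $-r,\dots,-1$. It is therefore a slice, of weight $y_2-1=y_1$.

Treat all other entries as singleton slices. The slice weights are then $w(A^0),y_1,y_1$, and (F2) applies. The position is equivalent to $F(A^0)\oplus\langle y_1,y_1\rangle\sim F(A^0)$. Again the other move is symmetric, which proves (∗).

**Lemma 11.** If each $Q_i$ satisfies (∗), then $G=Q_1\oplus\dots\oplus Q_m$ has value $mH/2+V$.

*Proof.* For $I\subseteq\{1,\dots,m\}$ and a free game $F$ with positive weights, put
$$G(I,F)=F\oplus\bigoplus_{i\in I}Q_i,\qquad\Delta(I,F)=(\text{total weight of }F)+\sum_{i\in I}\delta_i.$$
Let $\alpha(I)$ be the alternating sum of the numbers $h_i$, $i\in I$, in decreasing order.

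By (∗), the value of a nonempty $G(I,F)$ is the largest of the outcomes
$$h_i-\operatorname{val}G(I\setminus\{i\},F\oplus F(A_i^\epsilon))\qquad\text{and}\qquad\operatorname{wt}(v)-\operatorname{val}G(I,F\setminus v),$$
where $i\in I$, $\epsilon\in\{0,1\}$ and $v\in F$. Call $h_i-\alpha(I\setminus\{i\})$ and $-\alpha(I)$ their respective *main terms*.

If $I=\emptyset$, all main terms are zero. If $I\ne\emptyset$, the main term equals $\alpha(I)$ for $i=\min I$, and is at most $\alpha(I)-2H$ for every other move. To check this, list the numbers $h_i$, $i\in I$, as $z_1>z_2>\cdots$. The main term for $z_j$ falls short of $\alpha(I)$ by
$$2\sum_{l=1}^{\lfloor j/2\rfloor}(z_{2l-1}-z_{2l}),$$
which is at least $2H$ for $j\ge2$. The main term for a move in $F$ falls short by $2\alpha(I)\ge2H$.

Now use induction on $|I|$ and then on $|F|$. Each listed outcome is within $\Delta(I,F)$ of its main term, and hence $\operatorname{val}G(I,F)$ is within $\Delta(I,F)$ of $\alpha(I)$. The induction step holds because a gadget move does not increase $\Delta$, while a free move decreases $\Delta$ by the weight taken.

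Whenever $I\ne\emptyset$ and $\Delta(I,F)<H$, the maximum is therefore attained in $Q_{\min I}$. Initially $\Delta=H-1$, and $\Delta$ never increases. So the value recursion makes the binary choices in $Q_1,\dots,Q_m$ in order.

These moves contribute $h_1-h_2+\dots-h_m=mH/2$. Afterwards the first player is to move, and by (6) the remaining value is the size of the chosen symmetric difference. Maximizing and minimizing over the choices gives $mH/2+V$. ∎

Put $\theta=mH/2+K-1$. Then $\operatorname{val}(G)>\theta$ exactly when $V\ge K$. All weights are non-negative integers of polynomial magnitude. The two kinds of gadget prove parts (a) and (b).

### 6.3 Making the graph connected

Use the path gadgets. Then $|G|$ is even, and every weight in $G$ is at most $M=h_1+8$. Build a graph with no available vertices as follows.

1. Add a vertex $z$ of weight $M$, adjacent to the two formerly available vertices of each gadget.
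2. Attach to $z$ a leaf of weight $M+\theta$.
3. Let $U$ be the total weight so far. For $j=1,2$, attach a path $z\,p_j\,q_j$, where $p_j$ has weight $0$ and $q_j$ has weight $U$.

Pendant pairs like those in step 3 appear in examples of Micek and Walczak; see [GMW, §3].

The graph is connected and has an even number of vertices. Its cycles have length four and meet only in $z$, so it is a bipartite cactus. Deleting $z$ leaves paths with at most 37 vertices. The total weight is $3U$.

Suppose the first player starts outside $\{q_1,q_2\}$. The second player answers each $p_j$ with $q_j$, and otherwise takes a vertex outside the two pendant pairs. This is always possible. At his turn an odd number of vertices remain. Unless he must answer some $p_j$, each pair is either untouched or completely removed, so a vertex outside the pairs remains. Some such vertex is legal, because deleting the untouched pairs leaves a connected graph containing all taken vertices. He thus collects at least $2U$ out of $3U$.

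Suppose instead that the first player starts at $q_1$; the case of $q_2$ is symmetric. The next two moves, $p_1$ and $z$, are forced. The second player then faces
$$G\oplus\langle M+\theta\rangle\oplus\operatorname{ev}(U).$$
By (F1) and (F5), this game has value $U+M+\theta-\operatorname{val}(G)$. The first player's outcome is therefore
$$U+M-\bigl(U+M+\theta-\operatorname{val}(G)\bigr)=\operatorname{val}(G)-\theta=V-K+1.$$
She can obtain more than half of the weight exactly when $V\ge K$. This proves (c). ∎

## References

[B] M. Ben-Or, *Lower bounds for algebraic computation trees*, Proc. 15th STOC (1983), 80–86.

[BB] D. E. Brown and L. G. Brown, *Graph games and the pizza problem*, arXiv:1509.07533 (2015).

[BF] M. A. Bender and M. Farach-Colton, *The LCA problem revisited*, Proc. LATIN 2000, 88–94.

[C1] J. Cibulka, J. Kynčl, V. Mészáros, R. Stolař and P. Valtr, *Solution of Peter Winkler's pizza problem*, in *Fete of Combinatorics and Computer Science*, Springer, 2010; arXiv:0812.4322.

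[C2] J. Cibulka, J. Kynčl, V. Mészáros, R. Stolař and P. Valtr, *Graph sharing games: complexity and connectivity*, Theoret. Comput. Sci. 494 (2013), 49–62; arXiv:1202.0847.

[GMW] A. Gągol, P. Micek and B. Walczak, *Graph sharing game and the structure of weighted graphs with a forbidden subdivision*, J. Graph Theory 85 (2017), 22–50; arXiv:1411.6727.

[I] T. Idziaszek, *An optimal algorithm for calculating the profit in the coins in a row game*, manuscript.

[M] F. L. Morris, *Playing disjunctive sums is polynomial space complete*, Internat. J. Game Theory 10 (1981), 195–205.

[SM] L. J. Stockmeyer and A. R. Meyer, *Word problems requiring exponential time*, Proc. 5th STOC (1973), 1–9.
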